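# Convexity and the full set of concentration thresholds for the radial Jäger–Luckhaus system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mao and Wang proved that, on the disk, the unstable radial equilibria of the Jäger–Luckhaus system are sharp thresholds between blow-up and relaxation for data comparable with them in cumulative mass. We determine all concentration thresholds, in every dimension $n\ge2$ and for a strictly weaker order. The radial data with global solutions form a convex set, and the thresholds are exactly its boundary points. For $3\le n\le9$, every global radial solution is bounded and converges. On the disk we prove a bound independent of the initial datum. It shows that, away from the two critical masses, the thresholds are exactly the data attracted to unstable equilibria.

## 1. Introduction

Let $B$ be the unit ball of $\mathbb R^n$, $n\ge2$, and fix $\mu>0$. We study the Jäger–Luckhaus system [7]
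$$
u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad 0=\Delta v-\mu+u\quad\text{in }B,\qquad \partial_\nu u=\partial_\nu v=0\quad\text{on }\partial B,
$$
with initial data in
$$
X=\Big\{f\in C(\overline B):\ f\ge0,\ f\text{ radial},\ \textstyle\int_Bf=\mu|B|\Big\}.
$$
Interiors, closures and boundaries are taken in $X$ with the uniform norm. The solution with datum $f$ is $S_tf$, and its maximal existence time is $T(f)$. An *equilibrium* is a stationary solution in $X$. Put
$$
\mathcal G=\{f\in X:T(f)=\infty\},\qquad \Lambda_n=j_{n/2,1}^2,
$$
where $j_{n/2,1}$ is the first positive zero of the Bessel function $J_{n/2}$. For $n=2$, the value $\mu=8$ corresponds to the mass $8\pi$.

We regard radial functions as functions of $r=|x|$ or of $s=r^n$, and set
$$
F_f(s)=\frac1{|B|}\int_{|x|^n<s}f\,dx,\qquad G_f(s)=\int_0^sF_f .
$$
The usual *cumulative order* is $F_f\le F_g$. We use the weaker order
$$
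f\preceq g\iff G_f\le G_g\ \text{ on }[0,1],
$$
and write $f\prec g$ if also $f\ne g$. This order allows cumulative profiles to cross. For example, $f\prec g$ if $F_g-F_f$ changes sign once, from positive to negative, and $\int_B|x|^ng\le\int_B|x|^nf$.

### Previous results

Finite-time blow-up occurs for some $f\in X$ if $n\ge3$ or $\mu>8$ [11, 17]. For $n=2$ and $\mu\le8$, all solutions are bounded and tend to $\mu$ [11, 9].

Wang and Winkler [15], sharpening [17], treated the constant equilibrium for all $n\ge2$. It is locally asymptotically stable if $\mu<\Lambda_n$. If $\mu>\Lambda_n$, every nonconstant $f$ with $F_f\ge\mu s$ blows up in finite time.

Mao and Wang [10] classified the equilibria for $n=2$ and found a least one in the cumulative order. Their main dynamical theorem concerns an unstable equilibrium $U$ and a datum $f\neq U$. If $F_f\ge F_U$, then $T(f)<\infty$. If $F_f\le F_U$, then $S_tf$ converges to the least equilibrium. They also proved blow-up when an eigenfunction-weighted moment of $F_f-F_U$ is positive.

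For $n=2$ and $\mu>8$, Ohtsuka, Senba and Suzuki [13] excluded blow-up in infinite time for radial solutions; see also [6, §1.2]. Choi and Seo [6] showed that bounded solutions on the disk converge. They also showed that, without symmetry, such solutions arise from a nowhere dense set of data once the mass is at least $4\pi$. For the whole space, see [3, 12].

### New results

**Theorem 1.** Let $n\ge2$ and $\mu>0$. There is an equilibrium $\underline U$ with $F_{\underline U}\le F_U$ for every equilibrium $U$. It equals $\mu$ if $\mu\le\Lambda_n$. It is the only nonconstant nondecreasing equilibrium if $\mu>\Lambda_n$. Let
$$
\mathcal B=\{f\in\mathcal G:\ \|S_tf-\underline U\|_\infty\to0\text{ as }t\to\infty\}.
$$
Call $h\in X$ a *concentration threshold* if every $f\prec h$ belongs to $\mathcal B$ and every $g\succ h$ has $T(g)<\infty$.

**(a)** For any $f\prec g$ in $X$, we have $f\in\mathcal B$ or $T(g)<\infty$.

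**(b)** The set $\mathcal G$ is convex. If $f_0,f_1\in\mathcal G$ are distinct and $0<\theta<1$, then $(1-\theta)f_0+\theta f_1\in\mathcal B$.

**(c)** The concentration thresholds are exactly the points of $\partial\mathcal G$. Moreover, $\operatorname{int}\mathcal G\subset\mathcal B$, with equality if $\mu\ne\Lambda_n$.

**(d)** Let $U$ be an equilibrium, and suppose that $U\ne\underline U$ or $\mu=\Lambda_n$. Then $U$ is a concentration threshold. With the weight $\psi_U$ of Section 5, every $f\ne U$ satisfying $\int_0^1\psi_U(F_f-F_U)\,ds\ge0$ has $T(f)<\infty$.

The threshold theorem of [10] is the special case in which $n=2$, the threshold is an equilibrium, and the data are cumulatively ordered. Theorem 1 removes all three restrictions.

It also covers data that are not ordered at all. By (b) and (c), every segment from a point of $\mathcal B$ to a blow-up datum has a single transition point, and that point is a threshold. Before it, solutions converge to $\underline U$. After it, they blow up in finite time.

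**Theorem 2.** Let $3\le n\le9$ and $\mu>0$. For every $f\in\mathcal G$, the solution is bounded and converges uniformly to an equilibrium.

**Theorem 3.** Let $n=2$ and $\mu\ne8$. For every $\tau>0$ there is $C=C(\mu,\tau)$ such that, for all $f\in X$,
$$
\|S_tf\|_\infty\le C\Big(1+\frac1t\Big)\qquad\text{whenever } t>0\text{ and }t+\tau\le T(f).\tag{1}
$$
The map $T:X\to(0,\infty]$ is continuous, $\mathcal G$ is closed, and there are finitely many equilibria. If also $\mu\ne\Lambda_2$, then $X$ is the disjoint union of

1. the open convex set $\mathcal B$;
2. the set of concentration thresholds, which consists exactly of the data whose solutions converge to an equilibrium other than $\underline U$;
3. the open set of data that blow up in finite time.

As recalled above, boundedness and convergence of each individual global solution on the disk were known. Estimate (1) is uniform in the datum and also applies before blow-up.

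We do not decide whether unbounded global solutions exist for $n\ge10$. They do on $\mathbb R^n$ [12]. By Theorem 1(c), in the ball they can only start on $\partial\mathcal G$.

### Method

The key observation is that $G$ solves a nonlocal viscous Hamilton–Jacobi equation with a maximum principle and a convex nonlinearity. The order $\preceq$ is the classical second-order stochastic dominance. The resulting picture parallels that of Lions [8] for heat equations with convex nonlinearities.

Section 4 uses a localized virial argument in the spirit of [11, 2]. The moments of Section 5 extend those of [14, 15, 10]. Section 7 adapts the rescaling and intersection method for supercritical heat equations; see [4].

## 2. Preliminaries

We use the standard local theory; see [17, Lemma 2.1] and [15, Section 2]. The solution is unique and continuous on $\overline B\times[0,T(f))$. It is smooth and positive for $t>0$, remains in $X$, and is unbounded if $T(f)<\infty$. The usual contraction argument also gives continuous dependence: if $f_k\to f$ and $t<T(f)$, then $T(f_k)>t$ for large $k$ and $S_tf_k\to S_tf$.

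Write $u=S_tf$, $F=F_u$ and $G=G_u$, so that $F_s=u$. Unless stated otherwise, primes on functions of $s$ denote $d/ds$. Put
$$
a(s)=n^2s^{2-2/n},\qquad\text{so that}\qquad a''\ge0,\quad a'''\le0 .
$$
Radial integration gives $nr^{n-1}v_r=\mu s-F$ and
$$
F_t=aF_{ss}+(F-\mu s)F_s,\qquad F(0,t)=0,\quad F(1,t)=\mu.\tag{2}
$$
If $\Delta_{n+2}$ is the radial Laplacian in $\mathbb R^{n+2}$, then
$$
(sw)_s=w+\frac rnw_r,\qquad a\,(sw)_{ss}=s\,\Delta_{n+2}w.\tag{3}
$$

Equation (2) has the usual comparison principle, which we use in the following form. Let $\overline F$ be a classical function on $[0,\ell]\times[0,t_1]$ with $\overline F_s$ bounded. Suppose that $F\le\overline F$ on the parabolic boundary, and that $\overline F$ is a supersolution wherever $\overline F<F$. Then $F\le\overline F$. Indeed, for $k>\sup\overline F_s$, the function $e^{-kt}(F-\overline F)$ cannot have a positive maximum.

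Since $F$ is nonnegative and nondecreasing in $s$,
$$
sF(s,t)\le G(2s,t)\qquad(0\le s\le\tfrac12).\tag{4}
$$

**Lemma 2.1.** If $|\nabla v|\le K$ on $B\times[t-\tau,t]$, with $0<\tau\le\min\{1,t\}$, then
$$
\|u(t)\|_\infty\le C_n\mu\,(\tau^{-1}+K^2)^{n/2}.
$$
In particular, if $F\le Cs$ or $G\le Cs^2$ on a time interval $[0,T')$ with $T'\le T(f)$, then $u$ is bounded on that interval.

*Proof.* For $0<h\le1$, the Neumann semigroup satisfies $\|e^{h\Delta}\|_{L^1\to L^\infty}\le Ch^{-n/2}$ and $\|e^{h\Delta}\nabla\cdot\|_{L^\infty\to L^\infty}\le Ch^{-1/2}$; see [16, Lemma 1.3] and use duality. Let
$$
Q=\sup_{0<h\le\tau}h^{n/2}\|u(t-\tau+h)\|_\infty .
$$
Duhamel's formula on $[t-\tau+h/2,\,t-\tau+h]$ gives $Q\le C\mu+CK\sqrt\tau\,Q$. Replacing $\tau$ by $\min\{\tau,(2CK)^{-2}\}$ proves the estimate. The last assertion follows from (4) and the formula for $v_r$. ∎

**Lemma 2.2.** For each $C$, only finitely many equilibria satisfy $U(0)\le C$. Every bounded global solution converges uniformly to an equilibrium.

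*Proof.* An equilibrium has zero flux, so it is a positive multiple of $e^v$. Hence $Z=\log(U/\mu)$ solves
$$
Z_{rr}+\frac{n-1}rZ_r+\mu(e^Z-1)=0,\qquad Z_r(0)=0,
$$
and $Z_r(1)=0$.

The solution $Z^\beta$ with $Z^\beta(0)=\beta$ exists on $[0,1]$, because $\frac12Z_r^2+\mu(e^Z-Z)$ is nonincreasing. The function $\beta\mapsto Z^\beta_r(1)$ is real analytic. Since $Z^\beta\le\beta+\mu r^2/(2n)$, for $\beta<-\mu/(2n)$ we have $Z^\beta<0$ and therefore $Z_r^\beta(1)>0$. So this function has finitely many zeros in each half-line $(-\infty,\beta_0]$.

A bounded orbit is precompact by parabolic regularity. The energy $\int u\log u-\frac12\int|\nabla v|^2$ has dissipation $\int u|\nabla(\log u-v)|^2$. Thus the $\omega$-limit set is a bounded connected set of equilibria, and hence a single point. ∎

## 3. The flow is monotone and convex

Define
$$
\mathcal AD=aD_{ss}-a'D_s+a''D-\int_0^sa'''D .
$$
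Integration by parts gives $\mathcal AG=\int_0^saF_{ss}$; the boundary terms at $0$ are $O(s^{2-2/n})$. Integrating (2), we obtain
$$
G_t=\mathcal AG+\tfrac12G_s^2-\mu sG_s+\mu G,\qquad G_s(1,t)=\mu.\tag{5}
$$
The same integration by parts gives
$$
\mathcal As^\gamma=n^2\,\frac{\gamma(\gamma-1)(\gamma-2)}{\gamma-2/n}\,s^{\gamma-2/n}\qquad(\gamma>1).\tag{6}
$$
For a function $b$ with $|b(s,t)|\le Ks$, put
$$
\mathcal L_bD=D_t-\mathcal AD-bD_s-\mu D .
$$

**Lemma 3.1.** Let $D$ be continuous on $[0,\ell]\times[t_0,t_1]$ and $C^{2,1}$ for $s>0$, $t>t_0$, with $|D|\le Cs^2$. Assume that $\mathcal L_bD\ge0$ and $D(\cdot,t_0)\ge0$. Assume also that $D(\ell,\cdot)\ge0$ or $D_s(\ell,\cdot)\ge0$. Then $D\ge0$.

*Proof.* Let $Z=D+\varepsilon e^{kt}s^{3/2}$, with $\varepsilon>0$ and $k=2K+\mu+1$. By (6), $\mathcal As^{3/2}<0$, so $\mathcal L_bZ>0$ for $s>0$. Also $Z>0$ for small $s>0$, uniformly in $t$, and $Z(s,t_0)>0$ for $s>0$.

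Suppose that $Z$ vanishes at some $s_*>0$ at a first time $t_*$. The condition at $\ell$ excludes $s_*=\ell$. At $(s_*,t_*)$ we therefore have
$$
Z=Z_s=0,\qquad Z_{ss}\ge0,\qquad Z_t\le0,\qquad -\int_0^{s_*}a'''Z\ge0 .
$$
Thus $\mathcal L_bZ\le0$ there, a contradiction. Let $\varepsilon\to0$. ∎

**Proposition 3.2.** Let $0\le\theta\le1$ and $f\preceq(1-\theta)f_0+\theta f_1$. Then $T(f)\ge T_*:=\min\{T(f_0),T(f_1)\}$, and
$$
S_tf\preceq(1-\theta)S_tf_0+\theta S_tf_1\qquad(0\le t<T_*).\tag{7}
$$
If $f_0\ne f_1$ and $0<\theta<1$, then (7) is strict for some $t$.

*Proof.* Let $F_i,G_i$ belong to $S_tf_i$, and let $\widetilde F,\widetilde G$ be their convex combinations. Put $D=\widetilde G-G$ and $b=\frac12(\widetilde F+F)-\mu s$. By (5),
$$
\mathcal L_bD=\tfrac12\theta(1-\theta)(F_1-F_0)^2,\qquad D_s(1,t)=0.\tag{8}
$$
Lemma 3.1 gives (7) as long as all three solutions exist. If $T(f)<T_*$, then $G\le\widetilde G\le Cs^2$ up to time $T(f)$, contradicting Lemma 2.1. Under the last hypothesis, the right side of the equation in (8) does not vanish identically, so neither does $D$. ∎

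In particular, $\mathcal G$ is convex. Taking $f_0=f_1$ shows that the flow preserves $\preceq$, and that $f\preceq g\in\mathcal G$ implies $f\in\mathcal G$.

**Lemma 3.3.** If $f\prec g$ and $0<t_1<T(g)$, then $G_{S_{t_1}g}-G_{S_{t_1}f}\ge cs^2$ on $[0,1]$ for some $c>0$.

*Proof.* The difference $D=G_{S_tg}-G_{S_tf}$ is nonnegative and satisfies $\mathcal L_bD=0$, with $b$ as above. Since $a''\ge0$ and $a'''\le0$,
$$
D_t\ge aD_{ss}+(b-a')D_s .
$$
The strong maximum principle and Hopf's lemma at $s=1$ give $D>0$ for $0<s\le1$ and $t>0$.

Near the origin, consider
$$
V=s^2\big(r^2+2(t-t_1)+\eta\big)\qquad\text{on } R=\{r^2\le2\eta,\ t_1-\eta\le t\le t_1\}.
$$
By (6), $\mathcal AV=\kappa s^2$ with $\kappa=2(n+1)(n+2)/n>2$. Hence $\mathcal L_bV\le(2-\kappa+C\eta)s^2\le0$ on $R$ for small $\eta\in(0,t_1)$.

At $t=t_1-\eta$ we have $V\le0$ for $r^2\le\eta$. On the rest of the initial side of $R$, and on the side $r^2=2\eta$, the function $D$ has a positive lower bound. So Lemma 3.1 applies to $D-\varepsilon V$ for small $\varepsilon>0$. It gives $D(s,t_1)\ge\varepsilon\eta s^2$ for $r^2\le2\eta$. ∎

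## 4. Boundedness strictly below a global solution

For $0<c\le\mu$, put
$$
I_c(t)=\int_0^1(c-F(s,t))_+\,ds>0 .
$$
For $t>0$, define $\rho=\rho(t)$ by $F(\rho,t)=c$. Then $I_c=\int_0^\rho sF_s\,ds\le c\rho$. By (2),
$$
\frac{dI_c}{dt}=-a(\rho)F_s(\rho,t)+\int_0^\rho a'F_s\,ds-\frac{c^2}2+\mu I_c .
$$
Since $a'=2n(n-1)s^{1-2/n}$, Hölder's inequality yields
$$
\frac{dI_c}{dt}\le2n(n-1)\,c^{2/n}I_c^{1-2/n}+\mu I_c-\frac{c^2}2.\tag{9}
$$

The right side is nondecreasing in $I_c$. If it were ever negative along a global solution, $I_c$ would reach zero in finite time. Using $I_c\le c\rho$, we conclude that every $f\in\mathcal G$ satisfies
$$
F(s,t)\le K_0s^{1-2/n}\quad(t\ge0),\qquad K_0=4n(n-1)+2\mu.\tag{10}
$$

We also need a family of barriers. For $A,\lambda>0$, a computation with (3) shows that $\overline F=As/(r^2+\lambda)$ satisfies $\overline F_s\ge0$ and
$$
a\overline F_{ss}+\overline F\,\overline F_s=\frac{As}{(r^2+\lambda)^3}\Big[\frac{n-2}n(A-2n)r^2+(A-2n-4)\lambda\Big].\tag{11}
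$$

**Proposition 4.1.** If $f\prec g$ and $g\in\mathcal G$, then $\sup_{t\ge0}\|S_tf\|_\infty<\infty$.

The solution $S_tg$ is not assumed to be bounded.

*Proof.* For $h\in\mathcal G$, define
$$
\Sigma(h)=\limsup_{s\to0}\ \sup_{t\ge0}\ s^{2/n-2}\,G_{S_th}(s).
$$
This function is finite by (10) and convex by (7). It vanishes if $S_th$ is bounded.

*Step 1: if $\Sigma(h)<n/4$, then $S_th$ is bounded.* By (4), there is $\ell>0$ such that $F_{S_th}(s)\le ns/r^2$ for $s\le\ell$ and all $t\ge0$. Take
$$
A=2n,\qquad \lambda=\min\{\ell^{2/n},\,n/\|h\|_\infty\}.
$$
By (11), $\overline F$ is a stationary supersolution of (2). Since $\overline F\ge s\min\{n/r^2,n/\lambda\}$, it dominates $F_{S_th}$ on the parabolic boundary of $[0,\ell]\times[0,\infty)$. Hence $F_{S_th}\le Cs$ on $[0,1]$, and Lemma 2.1 applies.

Thus $\Sigma$ takes no value in $(0,n/4)$.

*Step 2.* Let $h_\theta=(1-\theta)\mu+\theta S_1g\in\mathcal G$. The function $\theta\mapsto\Sigma(h_\theta)$ is finite and convex on $[0,1]$, with $0\le\Sigma(h_\theta)\le\theta\,\Sigma(h_1)$. It is therefore continuous on $[0,1)$ and vanishes at $0$. By Step 1 it vanishes on all of $[0,1)$, and $S_th_\theta$ is bounded for each $\theta<1$.

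*Step 3.* By Lemma 3.3, $G_{S_1f}\le\theta G_{S_1g}\le G_{h_\theta}$ for some $\theta<1$. Hence $G_{S_{t+1}f}\le G_{S_th_\theta}\le Cs^2$ for all $t\ge0$. Lemma 2.1 completes the proof. ∎

## 5. The weight attached to an equilibrium

Let $U$ be an equilibrium and put $H=F_U-\mu s$. By (2),
$$
aU'=-HU.\tag{12}
$$
For any solution, $P=F-F_U$ vanishes at $s=0,1$ and satisfies
$$
P_t=LP+PP_s,\qquad LP=aP''+HP'+UP=aU\Big(\frac{P'}U\Big)'+UP .
$$
By (3),
$$
L(s\chi)=s\Big[\Delta_{n+2}\chi+\frac Hs\Big(\chi+\frac rn\chi_r\Big)+U\chi\Big].
$$

The operator in brackets has smooth coefficients on the closed unit ball of $\mathbb R^{n+2}$. Let $\sigma=\sigma_U$ be its principal Dirichlet eigenvalue. The corresponding eigenfunction $\chi$ is smooth, radial and positive in the ball, with $\chi_r(1)<0$. For the constant equilibrium,
$$
\sigma_\mu=\mu-\Lambda_n.\tag{13}
$$
Put
$$
\phi=s\chi,\qquad \psi=\psi_U=\frac{\phi}{aU},\qquad \omega=-\psi'.
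$$
Then $L\phi=\sigma\phi$, the derivative $\phi'$ is bounded, and $\phi\ge cs(1-s)$ for some $c>0$. Also $\psi=s^{2/n-1}k$, where $k=\chi/(n^2U)$ is a smooth function of $r^2$. In particular, $\psi\in L^1(0,1)$.

**Lemma 5.1.** On $(0,1]$ we have $\omega>0$, $s|\omega'|\le C\omega$, and $\psi^2\le C\omega$.

*Proof.* By (12), $(a\psi)'=\phi'/U+H\psi$. Differentiating again gives
$$
a\psi''+(2a'-H)\psi'+(a''+\mu-\sigma)\psi=0.\tag{14}
$$
Hence $Q=a^2U\omega$ satisfies
$$
Q'=aU(a''+\mu-\sigma)\psi,\qquad Q(0+)=0,\qquad Q(1)>0 .
$$
Suppose that $Q(s_0)\le0$ for some $s_0\in(0,1)$. Then $a''+\mu-\sigma\le0$ somewhere in $(0,s_0)$. Since $a''$ is nonincreasing, $Q'\le0$ on $(s_0,1)$, which contradicts $Q(1)>0$. Thus $\omega>0$.

If $n\ge3$, then $\omega=\frac1ns^{2/n-2}\big((n-2)k-rk_r\big)$. The last factor is smooth in $r$ and positive on $[0,1]$, and both estimates follow.

If $n=2$, then $\psi$ is smooth in $s$ and $a''=0$. Now $Q(1)>0$ forces $\sigma<\mu$, and (14) gives $8\omega(0)=(\mu-\sigma)\psi(0)>0$. So $\omega$ is smooth and positive on $[0,1]$. ∎

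For $f\in X$, define
$$
m_f(t)=\int_0^1\psi P\,ds=\int_0^1\omega\,(G-G_U)\,ds .
$$
Integration by parts in the equation for $P$ gives
$$
\frac{dm_f}{dt}=\sigma m_f+\frac12\int_0^1\omega P^2\,ds,\qquad |m_f|\le\mu\|\psi\|_{L^1}.\tag{15}
$$
The boundary terms $(\phi P'-\phi'P)/U$ and $\psi P^2$ vanish at both endpoints.

**Lemma 5.2.** If $f\prec g$, $S_tf\to U$ uniformly as $t\to\infty$, and $\sigma_U>0$, then $T(g)<\infty$.

*Proof.* Suppose that $g\in\mathcal G$. Put
$$
D=G_{S_tg}-G_{S_tf},\qquad E=F_{S_tf}-F_U,\qquad \varepsilon(t)=\|S_tf-U\|_\infty .
$$
Then $D\ge0$, $|E|\le\varepsilon s$, $|E_s|\le\varepsilon$ and $E(1,t)=0$. By Lemma 3.3, $m=m_g-m_f=\int_0^1\omega D\,ds$ is positive. By (15) and Lemma 5.1,
$$
\frac{dm}{dt}=\sigma m+\int_0^1\omega\big(\tfrac12D_s^2+ED_s\big)\,ds
\ge\sigma m-\int_0^1(\omega E)_sD\,ds
\ge\big(\sigma-C\varepsilon(t)\big)m .
$$
Thus $m\to\infty$, contradicting the bound in (15). ∎

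**Lemma 5.3.** At most one equilibrium has $\sigma_U\le0$. If $\sigma_U=0$, then $U$ is the only equilibrium.

*Proof.* Let $\sigma_U\le0$, and let $\widetilde U\ne U$ be an equilibrium. Identity (15) with $f=\widetilde U$ shows that $\sigma\ne0$. So $\sigma<0$.

Let $D=G_{\widetilde U}-G_U$ and $\Phi=\int_0^s\phi$. Then $\Phi\ge cs^2$ and $D_s(1)=\Phi_s(1)=0$. Equation (5) and the integrated eigenvalue equation give
$$
\mathcal L_HD=\tfrac12D_s^2\ge0,\qquad \mathcal L_H(e^{\sigma t}\Phi)=0 .
$$
Choose $K$ with $D+K\Phi\ge0$. By Lemma 3.1, $D+Ke^{\sigma t}\Phi\ge0$ for all $t\ge0$. Letting $t\to\infty$ gives $U\preceq\widetilde U$. If also $\sigma_{\widetilde U}\le0$, symmetry gives $\widetilde U\preceq U$, a contradiction. ∎

## 6. Proof of Theorem 1

For $h\in X$, define $h^\pm\in X$ by
$$
F_{h^-}(s)=F_h(s^2),\qquad F_{h^+}(s)=F_h(2s-s^2).
$$
Then $F_{h^-}\le F_h\le F_{h^+}$. Also $h^\pm\ne h$, since otherwise iteration would make $F_h$ constant on $(0,1)$. The combinations $(1-\varepsilon)h+\varepsilon h^\pm$ show that
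$$
\text{every }h\in X\text{ is a limit of data }f\prec h\text{ and of data }g\succ h.\tag{16}
$$

**The least equilibrium and part (a).** Let $f\prec g\in\mathcal G$. By Proposition 4.1 and Lemma 2.2, $S_tf$ converges to an equilibrium $U$. Lemma 5.2 gives $\sigma_U\le0$.

The pair $\mu^-\prec\mu$ shows that such an equilibrium exists, and Lemma 5.3 shows that it is unique. Call it $\underline U$. This proves (a).

For any equilibrium $U$, we have $S_tU^-\to\underline U$ by (a), and $F_{S_tU^-}\le F_U$ by comparison. Hence $F_{\underline U}\le F_U$.

By (13), $\underline U=\mu$ exactly when $\mu\le\Lambda_n$. In the other case, $F_{\underline U}\le\mu s$ and (12) show that $\underline U$ is nondecreasing. Any nonconstant nondecreasing equilibrium $U$ satisfies $U\prec\mu$, so it equals $\underline U$ by (a).

**Part (b).** Convexity follows from Proposition 3.2. For $f=(1-\theta)f_0+\theta f_1$, that proposition gives a time $t$ with
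$$
S_tf\prec(1-\theta)S_tf_0+\theta S_tf_1\in\mathcal G .
$$
By (a), $S_tf\in\mathcal B$, and so $f\in\mathcal B$.

**Part (c).** By (16) and (a), $\operatorname{int}\mathcal G\subset\mathcal B$. We claim that
$$
f\prec h,\quad h\in\overline{\mathcal G}\quad\Longrightarrow\quad f\in\operatorname{int}\mathcal G.\tag{17}
$$
Fix $0<t<T(h)$. By Lemma 3.3, $G_{S_th}-G_{S_tf}\ge cs^2$. For any $p,q\in X$ we have $|G_p-G_q|\le\frac12\|p-q\|_\infty s^2$. Continuous dependence therefore gives $S_t\tilde f\preceq S_t\tilde h$ for all $\tilde f$ near $f$ and all $\tilde h$ near $h$. Choosing $\tilde h\in\mathcal G$ yields $\tilde f\in\mathcal G$, which proves (17).

Now let $h\in\partial\mathcal G$. By (17), every $f\prec h$ lies in $\operatorname{int}\mathcal G\subset\mathcal B$. If some $g\succ h$ belonged to $\mathcal G$, then (17) would put $h$ in $\operatorname{int}\mathcal G$. So $h$ is a threshold. Conversely, every threshold lies in $\partial\mathcal G$ by (16).

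Suppose that $\mu\ne\Lambda_n$. Then $\sigma=\sigma_{\underline U}<0$, by (13) if $\mu<\Lambda_n$ and by Lemma 5.3 if $\mu>\Lambda_n$. Let $\phi$ be the eigenfunction for $\underline U$. For small $\varepsilon>0$, the function $\overline F=F_{\underline U}+\varepsilon\phi$ satisfies
$$
a\overline F''+(\overline F-\mu s)\overline F'=\varepsilon\phi(\sigma+\varepsilon\phi')\le0 .
$$
Every $f\in X$ close to $\underline U$ has $F_f\le\overline F$, because
$$
|F_f-F_{\underline U}|\le\|f-\underline U\|_\infty\min\{s,1-s\}.
$$
Such $f$ belong to $\mathcal G$, by comparison and Lemma 2.1. Thus $\underline U\in\operatorname{int}\mathcal G$, and continuous dependence gives $\mathcal B\subset\operatorname{int}\mathcal G$.

**Part (d).** Here $\sigma_U\ge0$. If $f\ne U$ and $m_f(0)\ge0$, then (15) gives $m_f(t)>0$ for $t>0$. By Lemma 5.1 and the Cauchy–Schwarz inequality, $m_f^2\le C\int_0^1\omega P^2\,ds$. So $dm_f/dt\ge cm_f^2$, which forces $T(f)<\infty$.

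This applies to every $f\succ U$. Hence $U\in\partial\mathcal G$ by (16), and $U$ is a threshold by (c). ∎

## 7. Proof of Theorem 2

We use two known facts about linear parabolic equations with smooth coefficients on a time interval $(t_0,t_1)$, where $t_1\le\infty$. In both, the solution $z$ is not identically zero at any time. At each boundary point, $z$ vanishes either for all times or for none.

**(Z1)** On a compact interval, the number of zeros of $z(\cdot,t)$ is finite and nonincreasing in $t$ [1].

**(Z2)** The same holds for the zeros in $r$ of a radial solution of $z_t=\Delta z+c(r,t)z$ in a ball. Moreover, their number drops at every time when $z(0,t)=0$ [5, Theorem 2.1]. Hence $z(0,\cdot)$ has finitely many zeros in $[t_0+\varepsilon,t_1)$ for each $\varepsilon>0$.

A smooth radial drift is allowed in (Z2), since it can be removed by multiplying $z$ by a positive radial function.

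Suppose that $f\in\mathcal G$ and that $u=S_tf$ is unbounded. For $t>0$, the function $w=F/s$ is smooth and radial on the closed unit ball of $\mathbb R^{n+2}$. By (2), (3) and (10),
$$
w_t=\Delta_{n+2}w+(w-\mu)\Big(w+\frac rnw_r\Big),\qquad w(1,t)=\mu,\qquad 0\le r^2w\le K_0.\tag{18}
$$
Put $\alpha(t)=w(0,t)$ and $N(t)=\max w(\cdot,t)$. By Lemma 2.1, $N$ is unbounded.

**Step 1: the central value controls the solution.** The function $w_t$ solves the linearization of (18) and vanishes at $r=1$. It is never identically zero, since $u$ does not become stationary. By (Z2), $\alpha$ is eventually monotone.

Suppose that $N(t)\ge9K_0$ and that the maximum is attained at $r=\rho>0$. Then $\rho^2\le K_0/N(t)\le1/9$. Since $F$ is nondecreasing in $s$, we have $w(r,t)\ge2^{-n}N(t)$ for $\rho\le r\le2\rho$. Since $w+rw_r/n=u\ge0$, the nonnegative function
$$
\tilde w(y,\tau)=w(\rho y,t+\rho^2\tau)/N(t)
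$$
satisfies
$$
\tilde w_\tau\ge\Delta_{n+2}\tilde w-\mu\rho^2\Big(\tilde w+\frac yn\tilde w_y\Big)\qquad(y<3).
$$

Compare $\tilde w$ with the solution of the corresponding linear equation with zero Dirichlet data on $y=3$. As initial datum take a fixed smooth nonzero function, with values in $[0,2^{-n}]$ and support in $1<y<2$. The value of that solution at $(0,1)$ is positive and depends continuously on $\mu\rho^2\in[0,\mu]$. Hence
$$
\alpha(t+\rho^2)\ge c_1N(t)
$$
for some $c_1=c_1(n,\mu)\in(0,1]$. This inequality is trivial if $\rho=0$.

It follows that $\alpha$ is unbounded, so it eventually increases to infinity. For large $t$,
$$
c_1N(t)\le\alpha\big(t+K_0/\alpha(t)\big).\tag{19}
$$

**Step 2: a stationary rescaled limit.** For every large integer $k$ there is $t_k\ge k$ such that, with $\alpha_k=\alpha(t_k)$,
$$
\alpha(t_k+k/\alpha_k)\le(1+1/k)\,\alpha_k .
$$
Otherwise, iterating $t\mapsto t+k/\alpha(t)$ would give a bounded sequence of times along which $\alpha$ grows geometrically.

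Set
$$
w_k(y,\tau)=\alpha_k^{-1}\,w\big(\alpha_k^{-1/2}y,\ t_k+\tau/\alpha_k\big).
$$
For $0\le\tau\le k-K_0$, monotonicity of $\alpha$ and (19) give
$$
0\le w_k\le2/c_1,\qquad 1\le w_k(0,\tau)\le1+1/k .
$$
By interior estimates, a subsequence converges smoothly on compact subsets of $\mathbb R^{n+2}\times(0,\infty)$. The limit $W$ is radial and satisfies
$$
W_\tau=\Delta_{n+2}W+W\Big(W+\frac ynW_y\Big),\qquad W(0,\tau)=1 .
$$

The function $W_\tau$ solves the linearized equation and vanishes at the origin for all $\tau$. If $W_\tau(R,\tau_0)\ne0$ for some $R$ and $\tau_0$, then (Z2) on the ball of radius $R$, for times near $\tau_0$, gives a contradiction. So $W$ is stationary.

**Step 3: the limit oscillates.** The function $\hat u=W+yW_y/n$ satisfies $\hat u(0)=1$ and $\hat u_y=-yW\hat u/n$, so it is positive. Put $Y=\log(y^2\hat u)$, and let dots denote derivatives in $\xi=\log y$. Then
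$$
\dot Y=2-\frac{y^2W}n,\qquad \ddot Y+(n-2)\dot Y+e^Y-2(n-2)=0 .
$$
This is a damped oscillator with a coercive potential. The nonconstant solution $Y$ therefore tends to the only rest point $Y_0=\log(2(n-2))$ as $\xi\to\infty$.

The characteristic equation at $Y_0$ is
$$
\nu^2+(n-2)\nu+2(n-2)=0.\tag{20}
$$
For $3\le n\le9$ its roots are nonreal, so the rest point is a focus. Hence $y^2W(y)-2n$ changes sign infinitely often.

**Step 4: comparison with a singular stationary solution.** Now let $\xi=\log r$ and consider
$$
\ddot Y+(n-2)\dot Y+e^Y-2(n-2)=\mu e^{2\xi}.
$$
This is an autonomous system for $(Y,\dot Y,\eta)$, where $\eta=e^{2\xi}$. The eigenvalues at $(Y_0,0,0)$ are $2$ and the roots of (20), which have negative real part. The unstable eigenvector has a nonzero $\eta$-component.

The unstable manifold therefore provides a solution $Y^*$ with $(Y^*,\dot Y^*)\to(Y_0,0)$ as $\xi\to-\infty$. It extends to all $\xi$, because the energy $\frac12\dot Y^2+e^Y-2(n-2)Y$ has derivative at most $\mu^2e^{4\xi}/(4(n-2))$.

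Put
$$
w^*=\mu+\frac{n(2-\dot Y^*)}{r^2},\qquad u^*=r^{-2}e^{Y^*}.
$$
Then $u^*=w^*+rw^*_r/n$ and $u^*_r=-r(w^*-\mu)u^*/n$. Hence $w^*$ is a stationary solution of the differential equation in (18) for $0<r\le1$. Also $r^2w^*\to2n$ as $r\to0$.

The difference $w-w^*$ solves a linear parabolic equation for $0<r\le1$. It is constant in time at $r=1$. It is negative near $r=0$, uniformly on bounded time intervals. By (Z1), its number of zeros in $(0,1)$ is bounded for $t\ge1$.

However, at $r=\alpha_k^{-1/2}y$ and $t=t_k+1/\alpha_k$, we have along the subsequence
$$
r^2(w-w^*)\longrightarrow y^2W(y)-2n\qquad(y>0).
$$
By Step 3, the number of zeros is unbounded. This contradiction shows that $u$ is bounded. Convergence follows from Lemma 2.2. ∎

## 8. Proof of Theorem 3

Let $n=2$, so that $s=r^2$. Inequality (9) becomes
$$
\frac{dI_c}{dt}\le\mu I_c-\frac{c(c-8)}2.\tag{21}
$$

**Lemma 8.1.** Let $\mu\ne8$ and $\tau>0$. There is $\delta\in(0,1)$ such that $F_f(\delta)\le8-2\delta$ for every $f\in X$ with $T(f)\ge\tau$.

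*Proof.* This is clear if $\mu<8$. Let $\mu>8$, and suppose that there are $f_k\in X$ with $T(f_k)\ge\tau$ and $F_{f_k}(1/k)>8-2/k$. Let $F^k$ and $I_c^k$ belong to $S_tf_k$.

We have $I_8^k(0)\le10/k$. By (21) and the monotonicity of $F^k$ in $s$, for $t<\tau$,
$$
I_8^k(t)\le\varepsilon_k:=10e^{\mu\tau}/k,\qquad F^k(s,t)\ge8-\varepsilon_k/s .
$$

Put $s_0=2(1-e^{-\mu\tau/2})/\mu\in(0,1)$. Let $z$ solve
$$
z_t=4sz_{ss}-\mu sz_s\qquad\text{on }(s_0/2,1)\times(0,\tau/2],
$$
with $z(s,0)=0$, $z(s_0/2,t)=0$ and $z(1,t)=(\mu-8)t/\tau$. By the strong maximum principle, $\eta:=\frac12z(s_0,\tau/2)$ lies in $(0,\mu-8)$. It does not depend on $k$.

Since $F^kF^k_s\ge0$, the function $F^k$ is a supersolution of the equation for $z$. Hence
$$
F^k\ge8-2\varepsilon_k/s_0+z .
$$
With $c=8+\eta$, we get $F^k(s_0,\tau/2)\ge c$ for large $k$, and therefore
$$
I_c^k(\tau/2)\le\varepsilon_k+\eta s_0 .
$$

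On the other hand, $I_c^k$ is positive on $[\tau/2,\tau)$, and (21) gives $dI_c^k/dt\le\mu I_c^k-4\eta$. This forces
$$
I_c^k(\tau/2)\ge\frac{4\eta}\mu\big(1-e^{-\mu\tau/2}\big)=2\eta s_0 .
$$
Thus $\eta s_0\le\varepsilon_k\to0$, a contradiction. ∎

**Proof of (1).** Take $\delta$ from Lemma 8.1 and put $A=8-\delta$. Applying the lemma to $S_tf$ gives $F(s,t)\le A-\delta$ whenever $s\le\delta$ and $t+\tau\le T(f)$. On this region we compare $F$ with
$$
\overline F=\frac{As}{s+\lambda(t)},\qquad \lambda(t)=\lambda_0+\frac{\gamma t}{1+t},\qquad \gamma=\frac{\delta^2}{16},\qquad \lambda_0=\min\Big\{\gamma,\frac\delta{\|f\|_\infty}\Big\}.
$$
At any point where $\overline F<F$,
$$
\frac\lambda{s+\lambda}=1-\frac{\overline F}A>\frac\delta A>\frac\delta8.\tag{22}
$$

No such point lies on $s=\delta$, since $\lambda\le\delta^2/8$. None lies on $t=0$, since (22) would give $\overline F\ge\delta s/\lambda_0\ge\|f\|_\infty s\ge F$. At all such points, (11) and (22) give
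$$
\overline F_t-a\overline F_{ss}-(\overline F-\mu s)\overline F_s
\ge\frac{As}{(s+\lambda)^2}\Big(\frac{\delta\lambda}{s+\lambda}-\frac{d\lambda}{dt}\Big)\ge0 .
$$
Hence $F\le\overline F$. It follows that $F\le C(1+1/t)s$ on $[0,1]$, with $C=C(\mu,\tau)$. Since $|F-\mu s|\le\mu$,
$$
|\nabla v|^2=\frac{(F-\mu s)^2}{4s}\le C\Big(1+\frac1t\Big).
$$
Lemma 2.1, on a time window of length $\min\{1,t/2\}$, proves (1).

**The remaining assertions.** The function $T$ is lower semicontinuous by continuous dependence. Suppose that $f_k\to f$, $T(f)<\infty$, and $T(f_k)\ge T(f)+\tau$ for some $\tau>0$. By (1), the solutions $S_tf_k$ are uniformly bounded for $T(f)/2\le t<T(f)$. So is their limit $S_tf$, a contradiction. Hence $T$ is continuous and $\mathcal G$ is closed.

By (1) and Lemma 2.2, there are finitely many equilibria, and every global solution converges to one of them. If $\mu\ne\Lambda_2$, Theorem 1(c) now gives $\partial\mathcal G=\mathcal G\setminus\mathcal B$. The set $\mathcal B$ is open and convex by Theorem 1(b) and (c). This is the stated decomposition. ∎

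**Remark.** The restriction $\mu\ne8$ in (1) is necessary. For $\mu=8$ all solutions are global [9], and (21) gives
$$
\frac{32}{\|S_1f\|_\infty}\le I_8(1)\le e^8I_8(0).
$$
The right side tends to zero as $f$ concentrates at the origin.
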